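\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\rsha}{recursive subhomogeneous algebra}

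\title[Direct limits with linear dimension growth]{Real rank and
property~(SP) for direct limits with linear dimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

\begin{abstract}
Phillips characterized real rank zero and Property~(SP) in terms of
K-theory and traces for simple direct limits of \rsha s with no
dimension growth.
He asked whether the criterion for real rank zero holds for all simple
unital C*-algebras with stable rank one.
We show that it does not.
In fact, once linear dimension growth is allowed,
no value of the Elliott invariant implies either property,
even in the presence of stable rank one.

Given a limit $B$ with no dimension growth and $\ep > 0$,
we construct a simple direct limit with the same Elliott invariant,
and with ratio of dimension to matrix size at most $\ep$,
which has stable rank one but not Property~(SP).
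If $B$ has Property~(SP), a variant has Property~(SP)
but still has real rank one.
In particular, there is a simple AH~algebra with stable rank one,
and with the K-theory and unique trace of the CAR~algebra,
which contains a nonzero projectionless hereditary subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an infinite dimensional unital simple direct limit of \rsha s.
For systems with no dimension growth, Phillips~\cite{Ph3} proved two criteria.
First, $A$ has real rank zero exactly when the natural map
$\rho_A \colon K_0 (A) \to \Aff (T (A))$ has dense range.
Second, $A$ has Property~(SP)
(each nonzero hereditary subalgebra contains a nonzero projection)
exactly when this range contains strictly positive functions of
arbitrarily small norm.

Both criteria have since been extended to slow dimension growth.
Such limits absorb the Jiang-Su algebra $\cZ$,
by work of Toms~\cite{T2} and Winter~\cite{W}.
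By R{\o}rdam~\cite{R2}, they then have stable rank one and strict comparison,
and these two properties imply the first criterion.
The second is immediate from strict comparison.
Without any growth condition, the first criterion fails for
Villadsen's algebras of higher stable rank~\cite{V2}.
Phillips therefore asked, at the beginning of Section~5 of~\cite{Ph3},
whether a simple unital C*-algebra with stable rank one,
for which $\rho_A$ has dense range, has real rank zero.
There is a positive result at the tracial level:
Fu~\cite{Fu} showed that, for simple separable algebras,
stable rank one implies real rank zero of the tracial sequence algebra.

In this paper, we answer the question in the negative,
and show that slow dimension growth is the optimal growth rate
for both criteria.
Let $B$ be any separable algebra in the class considered in~\cite{Ph3},
and let $\ep > 0$.
We construct a simple direct limit $A$ of \rsha s,
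in which the ratio of dimension to matrix size never exceeds $\ep$,
such that $A$ has the same Elliott invariant as $B$,
has stable rank one, and does not have Property~(SP).
If $B$ has Property~(SP), we can instead arrange that $A$ has
Property~(SP) and real rank one.
Thus none of the four conditions shown in~\cite{Ph3} to be equivalent to real
rank zero remains sufficient, whatever the invariant.
For the invariant of the CAR~algebra, the examples are AH~algebras
with contractible base spaces.

The closest earlier examples are those of Villadsen and Toms.
The algebras of~\cite{V2} have a unique tracial state and nonzero real rank,
but they do not have stable rank one.
The algebra of~\cite{T1} has stable rank one and the Elliott invariant of a
classifiable algebra, but the two algebras also have the same real rank.
Ma and Zheng~\cite{MZ} recently found a nonzero projectionless hereditary
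subalgebra in a simple nuclear C*-algebra with infinite unit.

Several ingredients of our construction are borrowed.
Chern class obstructions on Cartesian powers,
and point evaluations twisted by vector bundles,
come from~\cite{V1} and~\cite{V2}.
Hiding an obstruction from K-theory inside a contractible space
comes from~\cite{T1}.
Stable rank one is obtained by the nilpotent matrix argument
of~\cite{R1} and~\cite{EHT}.
What we add is the use of two nontrivial decompositions of a
\emph{trivial} bundle.
One, over a flag manifold, controls the traces.
(Grassmannians are used for a different obstruction in~\cite{T3}.)
The other, over a projective unitary group,
has mutually isomorphic summands, and gives stable rank one
without creating new projections.
Both preserve a mod~$p$ Euler class.

We do not settle whether real rank zero forces slow dimension growth
for simple direct limits of \rsha s.
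This is a case of a well known open problem (see~\cite{ABCPV}),
and a positive answer would complete the characterization of real rank zero
in this class.

Section~\ref{Sec:Pre} collects terminology and known results.
Section~\ref{Sec:Cones} studies families of representations
parametrized by cones.
In Section~\ref{Sec:Attach} we attach such cones to the algebras of a
direct system.
The main theorem is proved in Section~\ref{Sec:Main},
and Section~\ref{Sec:Exs} gives examples.

\section{Preliminaries}\label{Sec:Pre}

We fix terminology, quote what we need about limits with no dimension growth,
and prove three elementary lemmas.

Representations are always unital and finite dimensional,
and $\tr$ is the normalized trace.
A representation \emph{contains} $\pi$ if it has a subrepresentation
equivalent to~$\pi$.
Two representations are \emph{homotopic} if, after both spaces are identified
with $\C^N$, they are joined by a pointwise continuous path of representations.
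The identifications do not matter, since $U (N)$ is connected.
We write $\precsim$ for Cuntz subequivalence, and
\[
\Ell (A) = \big( K_0 (A), \, K_0 (A)_+, \, [1], \, K_1 (A), \, T (A),
   \, \rho_A \big).
\]

A \rsha\ (Definition~1.1 of~\cite{Ph3}) is built from
$C (X_0, M_{n_0})$ by finitely many pullbacks along restriction maps
$C (X_j, M_{n_j}) \to C (X_j^{(0)}, M_{n_j})$.
We call $\max_j \dim (X_j) / n_j$ the \emph{dimension ratio} of the
decomposition.
We discard steps with $X_j^{(0)} = X_j$, which do not change the algebra.
Then the last base space $X$, with matrix size $N$, gives a nonzero ideal
$C_0 (X \setminus X^{(0)}, M_N)$.
Each irreducible representation is equivalent to an evaluation $\ev_x$
at a point of some base space (Lemma~2.1 of~\cite{Ph1}).
Each tracial state is a limit of convex combinations of normalized traces
of irreducible representations.

\begin{dfn}\label{Cellular}
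A \emph{cellular system} is a sequence $B_1 \subset B_2 \subset \cdots$
of unital inclusions of \rsha s,
whose base spaces are finite CW~complexes of uniformly bounded dimension,
and whose direct limit is simple and infinite dimensional.
It is \emph{homogeneous} if each $B_m$ is a finite direct sum of algebras
$P M_j (C (X)) P$, with $X$ a connected finite complex and $P$ a projection.
\end{dfn}

\begin{thm}\label{Known}
Let $B$ be an infinite dimensional separable unital simple direct limit of
\rsha s with no dimension growth.
\begin{itemize}
\item[(1)]
$B$ has stable rank one and $K_0 (B)$ is weakly unperforated.
\item[(2)]
Whether $B$ has Property~(SP) depends only on $\Ell (B)$.
\item[(3)]
Some cellular system has a direct limit with Elliott invariant $\Ell (B)$.
\end{itemize}
\end{thm}

Part~(1) is Theorems~3.6 and~2.4 of~\cite{Ph2},
and (2) follows from Theorem~4.1 of~\cite{Ph3}.
Part~(3) is Elliott's range theorem~\cite{El},
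in the form with injective maps given in Section~13 of~\cite{GLN};
see also~\cite{Li}.
The building blocks there are pullbacks of an algebra $C ([0, 1], E)$,
with $E$ finite dimensional,
and a direct sum of homogeneous algebras over finite complexes of dimension
at most~$3$.
They have decompositions whose base spaces are disks.

The next lemma is essentially Lemma~1.8 of~\cite{Ph2}.

\begin{lem}\label{Rank}
Let $(B_m)$ be a cellular system, let $b \in B_m$ be positive and nonzero,
and let $R \in \N$.
For all large $l$, every representation $\sm$ of $B_l$
satisfies $\rank \sm (b) \geq R$.
\end{lem}

\begin{proof}
Otherwise there are representations $\sm_l$ of $B_l$, for infinitely
many~$l$, with $\rank \sm_l (b) < R$.
If $\dim \sm_l$ is bounded along a subsequence, a cluster point is a finite
dimensional representation of the direct limit.
If $\dim \sm_l \to \infty$, a cluster point of $\tr \circ \sm_l$ is a tracial
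state on the direct limit which vanishes on~$b$.
Neither can exist.
\end{proof}

\begin{lem}\label{Base}
Let $C$ be a \rsha\ whose base spaces are finite complexes.
\begin{itemize}
\item[(1)]
There is a finite set $\Sigma$ of irreducible representations such that
every representation of $C$ is homotopic to a direct sum of members
of~$\Sigma$.
We call any such set a \emph{base set}.
\item[(2)]
For each irreducible representation $\pi$ there is a nonzero $b_\pi \in C_+$
such that every irreducible representation $\sm$ with $\sm (b_\pi) \neq 0$
is homotopic to a representation containing~$\pi$.
\end{itemize}
\end{lem}

\begin{proof}
The base spaces have finitely many components, each compact and path connected.
For~(1), choose a point $x$ in each component,
and take the irreducible summands of these representations $\ev_x$.

For~(2), let $Y$ be the union of those components in which no $\ev_x$
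contains~$\pi$, and set $J = \bigcap_{x \in Y} \ker (\ev_x)$.
Then $C / J$ embeds in the algebra of continuous matrix valued functions
on~$Y$.
So every irreducible representation of $C / J$ is contained in some $\ev_x$
with $x \in Y$.
Thus $\pi (J) \neq 0$, and we take any nonzero $b_\pi \in J_+$.
An irreducible $\sm$ with $\sm (b_\pi) \neq 0$ is an evaluation at a point
outside~$Y$, and so has the required property.
\end{proof}

The following lemma is the form we need of the argument of \cite{R1}
and~\cite{EHT}.

\begin{lem}\label{Nil}
Let $c \in M_N$ be singular and let $k > N$.
There is a unitary $w \in M_N \otimes M_k$ such that
\[
\diag (d_1, \ldots, d_{k - N}, c, \ldots, c) + \beta w
\]
is invertible for all $d_1, \ldots, d_{k - N} \in M_N$ and all $\beta > 0$.
\end{lem}

\begin{proof}
Let $D$ be the block diagonal matrix in the statement.
Use the singular value decomposition of $c$, and then permute the basis to
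collect one zero entry from each of the $N$ copies of~$c$.
This gives unitaries $u_1$ and $u_2$, independent of the $d_j$, such that
$D_0 = u_1 D u_2$ is block diagonal with blocks of size at most~$N$,
the first block being the $N \times N$ zero matrix.
Thus $D_0$ sends the basis vector $\xi_j$ into the span of the $\xi_i$ with
$N < i < j + N$.
Let $S \xi_i = \xi_{i - N}$, with indices taken mod $N k$.
Then $S D_0$ is strictly triangular,
so $D_0 + \beta S^* = S^* (S D_0 + \beta)$ is invertible.
Take $w = u_1^* S^* u_2^*$.
\end{proof}

\section{Cones of representations}\label{Sec:Cones}

The aim of this section is Proposition~\ref{Twist}.
It improves the traces and the invertibility properties of a family of
representations while keeping an obstruction to the existence of projections.

Fix a prime $p$.
All cohomology and Chern classes have coefficients in $\Z / p \Z$,
and $\ctop$ is the top Chern class.
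For a nonempty finite complex $Z$, let $\widehat{Z}$ be the cone
$([0, 1] \times Z) / (\{ 0 \} \times Z)$.
We write $s z$ for the class of $(s, z)$, write $*$ for the vertex,
and identify $z$ with $1 z$.

Throughout the section, $D$ is a unital C*-algebra, and $f \in D_+$ and
$\alpha \in (0, 1]$ satisfy $\rank \sm (f) \leq \alpha \dim \sm$ for every
representation $\sm$ of~$D$.

\begin{dfn}\label{Cone}
A \emph{cone} of size $N$ over $Z$ is a unital homomorphism
$\ld \colon D \to C (\widehat{Z}, M_N)$.
We write $\ld_x$ for the representation at $x \in \widehat{Z}$.
We say that $\ld$ has \emph{defect at most $\delta$} if there are a subbundle
$V \subset Z \times \C^N$, of constant rank at most $\alpha N$,
and an integer $v \geq \rank V - \delta N$, such that:
\begin{itemize}
\item[(1)]
The range of $\ld_z (f)$ is contained in $V_z$ for all $z \in Z$.
\item[(2)]
$c_v (V) \neq 0$.
\end{itemize}
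\end{dfn}

\begin{lem}\label{Obstr}
Let $\ld$ have size $N$ and defect at most $\delta$.
Let $e \in D$ be a projection, and suppose that $\| y^* f y - e \| < 1$ for
some $y \in D$.
Then $\tr \ld_* (e) \leq \delta$.
\end{lem}

\begin{proof}
The element $e y^* f y e$ is invertible in $e D e$.
So $\ld_z (f^{1/2} y)$ maps the range of $\ld_z (e)$ injectively into $V_z$.
The range of $\ld (e)$ is a trivial bundle, because $\widehat{Z}$ is
contractible.
Hence $V$ has a trivial subbundle of rank $N \tr \ld_* (e)$.
Since $c_v (V) \neq 0$, this rank is at most $\rank V - v \leq \delta N$.
\end{proof}

\begin{rmk}\label{Ops}
We use four simple operations.
\begin{itemize}
\item[(1)]
The vertex representation $\ld_*$ can be replaced by any homotopic one,
by inserting a path near the vertex.
This does not change $\ld_z$ for $z \in Z$.
\item[(2)]
The \emph{direct sum} of cones $\ld$ over $Z$ and $\ld'$ over $Z'$ is the cone
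over $Z \times Z'$ whose value at $s (z, z')$ is $\ld_{s z} \oplus \ld'_{s z'}$.
Suppose the sizes are $N$ and $N'$ and the defects are at most $\delta$
and~$\delta'$.
Then the sum has defect at most $(\delta N + \delta' N') / (N + N')$,
because $c_{v + v'} (V \times V')$ has the nonzero K\"{u}nneth component
$c_v (V) \otimes c_{v'} (V')$.
\item[(3)]
A single representation gives a \emph{constant cone} over a point.
It has defect at most~$1$, with $v = 0$.
\item[(4)]
Restricting to the $2 v$-skeleton of $Z$ is injective on $H^{2 v}$.
So we can arrange $\dim (\widehat{Z}) \leq 2 \alpha N + 1$ while keeping the
bound on the defect.
\end{itemize}
\end{rmk}

\begin{dfn}\label{Split}
A \emph{splitting of order $N$} of $\C^k$ is a finite complex $T$ with an
orthogonal decomposition
\[
T \times \C^k = L_1 \oplus \cdots \oplus L_i \oplus Q
\]
into line bundles $L_j$ and a bundle $Q$ with $\ctop (Q)^N \neq 0$.
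\end{dfn}

\begin{lem}\label{Splittings}
The following are splittings of order $N$.
\begin{itemize}
\item[(1)]
For $k > N$, take $i = N$, and let $T$ be the manifold of $N$-tuples
$(L_1, \ldots, L_N)$ of mutually orthogonal lines in $\C^k$.
\item[(2)]
For a power $k$ of $p$ with $k > N^2$, take $i = k - N$ and $T = PU (k)$.
Let the fiber of $L_j$ at $[u]$ be spanned by the $j$-th column of~$u$.
\end{itemize}
\end{lem}

\begin{proof}
(1)
Here $T$ is the flag bundle of the tautological bundle over the Grassmannian
of $N$-planes in $\C^k$.
So pullback to $T$ is injective in cohomology,
and we may compute on the Grassmannian.
Projecting the first $N$ basis vectors to $Q$ gives a section of
$Q^{\oplus N}$.
It vanishes only at the plane $\C^N$, and does so transversally.
Hence $\ctop (Q)^N$ generates the top cohomology group.

(2)
Each of the $k$ columns spans a copy of the line bundle $L$ associated with the
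circle bundle $U (k) \to PU (k)$.
With $x = c_1 (L)$, we get $\ctop (Q)^N = x^{N^2}$.
It therefore suffices to know that $x^{k - 1} \neq 0$.
This is classical~\cite{BB}; we recall the argument.

The space $(S^\infty \times U (k)) / S^1$ is homotopy equivalent to $PU (k)$.
It is the bundle of orthonormal frames of the sum of $k$ copies of a universal
line bundle over $\C P^\infty$, and $x$ corresponds to a generator of
$H^2 (\C P^\infty)$.
Choosing the frame vectors one at a time exhibits it as a tower of sphere
bundles.
These come from vector bundles of ranks $k, k - 1, \ldots, 1$,
all with total Chern class $(1 + x)^k = 1 + x^k$.
So the first Euler class is $x^k$ and the others are zero.
By the Gysin sequence, the kernel of $H^* (\C P^\infty) \to H^* (PU (k))$ is
generated by $x^k$.
\end{proof}

Let $\ld$ be a cone of size $N$ over $Z$, and let $T$ be a splitting of order
$N$ of $\C^k$.
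Let $P_j (y)$ and $P_Q (y)$ be the projections onto the fibers of $L_j$ and $Q$
at $y \in T$.
Define a cone $\ld^T$ of size $N k$ over $Z^i \times T$ by
\[
\ld^T_{s (z_1, \ldots, z_i, y)} (a)
 = \sum_{j = 1}^i \ld_{s z_j} (a) \otimes P_j (y) + \ld_* (a) \otimes P_Q (y).
\]
At $s = 0$ this is $\ld_* (a) \otimes 1_k$, so $\ld^T$ is well defined.

\begin{lem}\label{Defect}
If $\ld$ has defect at most $\delta$, then so does $\ld^T$.
\end{lem}

\begin{proof}
Let $V$ and $v$ be as in Definition~\ref{Cone}.
Set
\[
d = \rank V - v
\qquad \text{and} \qquad
t = \max (\rank V, \, \rank \ld_* (f)),
\]
so that $0 \leq d \leq t \leq \alpha N \leq N$.
Choose a subspace $W \subset \C^N$ of dimension $t$ containing the range of
$\ld_* (f)$.
Let $V_j$ be the pullback of $V$ from the $j$-th factor of $Z^i$, and set
\[
V' = (V_1 \otimes L_1) \oplus \cdots \oplus (V_i \otimes L_i)
       \oplus (W \otimes Q).
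\]
This bundle contains the range of $\ld^T (f)$ over $Z^i \times T$,
and has rank at most $\alpha N k$.

The total Chern class of $V_j \otimes L_j$ is
$\sum_l c_l (V_j) \, c (L_j)^{\rank V - l}$.
Also $c (L_1) \cdots c (L_i) \, c (Q) = 1$.
So the K\"{u}nneth component of $c (V')$ in
$H^{2 v} (Z)^{\otimes i} \otimes H^* (T)$ is
\[
c_v (V)^{\otimes i} \otimes \big( c (L_1) \cdots c (L_i) \big)^{d} c (Q)^t
  = c_v (V)^{\otimes i} \otimes c (Q)^{t - d}.
\]
Its part of highest degree is
$c_v (V)^{\otimes i} \otimes \ctop (Q)^{t - d}$,
which is nonzero since $0 \leq t - d \leq N$.
Thus $c_{v'} (V') \neq 0$ for $v' = i v + (k - i) (t - d)$.
Finally,
\[
\rank V' - v' = i d + (k - i) d = k d \leq \delta N k.
\qedhere
\]
\end{proof}

\begin{lem}\label{Invert}
Let $T = PU (k)$ be as in Lemma~\ref{Splittings}(2).
Let $a \in D$ be such that $\ld_* (a)$ is singular,
and let $b \in M_N$ be invertible with $\| b - \ld_* (a) \| < \beta$.
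Then there is an invertible continuous function $g$ with $g (*) = b \otimes 1_k$
and $\| g - \ld^T (a) \| < \beta$.
\end{lem}

\begin{proof}
Set $c = \ld_* (a)$, and for $z = (z_1, \ldots, z_{k - N})$ set
\[
E (s, z) = \diag \big( \ld_{s z_1} (a), \ldots, \ld_{s z_{k - N}} (a),
     c, \ldots, c \big).
\]
The value of $\ld^T (a)$ at $s (z, [u])$ is
$(1 \otimes u) E (s, z) (1 \otimes u^*)$.
Let $w$ be as in Lemma~\ref{Nil}.

The invertible matrices in an open ball form a path connected set,
since the determinant has only finitely many zeros on the complex line
through two of them.
So there is a path $(w_t)_{t \in [0, 1]}$ from $(b - c) \otimes 1_k$ to
$\frac{\beta}{2} w$ such that $\| w_t \| < \beta$ and $c \otimes 1_k + w_t$ is
invertible for all~$t$.
By compactness, there is $s_0 > 0$ such that $E (s, z) + w_t$ is invertible
for all $s \leq s_0$ and all $z$ and~$t$.
Define
\[
g (s (z, [u]))
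 = (1 \otimes u) \big( E (s, z) + w_{\min (1, \, s / s_0)} \big) (1 \otimes u^*).
\]
This equals $b \otimes 1_k$ at $s = 0$.
It is invertible for $s \leq s_0$ by the choice of $s_0$,
and for $s \geq s_0$ by Lemma~\ref{Nil}.
\end{proof}

\begin{prp}\label{Twist}
Let $\ld$ be a cone of size $N$ and defect at most $\delta$, and let $\eta > 0$.
For every sufficiently large power $k$ of $p$, there is a cone $\Lambda$ of size
$N k$ such that:
\begin{itemize}
\item[(1)]
$\Lambda_* = \ld_* \otimes 1_k$, and $\Lambda$ has defect at most $\delta$.
\item[(2)]
Every $\Lambda_x$ contains $\ld_*$, and
$| \tr \Lambda_x (a) - \tr \ld_* (a) | \leq \eta \| a \|$ for all $a \in D$.
\item[(3)]
If $\ld_* (a)$ is singular, $b$ is invertible, and
$\| b - \ld_* (a) \| < \beta$, then there is an invertible continuous function
$g$ with $g (*) = b \otimes 1_k$ and $\| g - \Lambda (a) \| < \beta$.
\end{itemize}
\end{prp}

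\begin{proof}
Fix a power $k_1 > N$ of $p$ with $2 N / k_1 \leq \eta$,
and let $k = k_1 k_2$ with $k_2 > (N k_1)^2$.
Let $T_1$ be the splitting of order $N$ of $\C^{k_1}$ in
Lemma~\ref{Splittings}(1).
Let $T_2$ be the splitting of order $N k_1$ of $\C^{k_2}$ in
Lemma~\ref{Splittings}(2).
Set $\Lambda = (\ld^{T_1})^{T_2}$.
Parts (1) and~(3) follow from Lemmas~\ref{Defect} and~\ref{Invert}.
Each $\Lambda_x$ is a direct sum of representations $\ld^{T_1}_{x'}$.
Each of these is a direct sum of $k_1$ representations of dimension~$N$,
at least $k_1 - N$ of which are $\ld_*$.
This gives~(2).
\end{proof}

\section{Attaching cones to a direct system}\label{Sec:Attach}

We now enlarge the algebras of a cellular system without changing their
homotopy type.
Proposition~\ref{Theta} maps an enlarged algebra back into the system
in a way that retains finitely many prescribed representations.

\begin{dfn}\label{Attach}
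Let $C$ be as in Lemma~\ref{Base}, let $\Sigma$ be a base set, let $q \in \N$,
and let $Z_\pi$, for $\pi \in \Sigma$, be nonempty finite complexes.
The algebra obtained from $C$ by \emph{attaching cones with multiplicity $q$} is
\[
D = \Big\{ (c, (g_\pi)) \in C \oplus
   \bigoplus_{\pi \in \Sigma} C (\widehat{Z}_\pi, M_{\dim \pi} \otimes M_q)
   \colon g_\pi (*) = \pi (c) \otimes 1_q \text{ for all } \pi \Big\}.
\]
Let $r \colon D \to C$ be the first coordinate map,
and let $\iota \colon C \to D$ be extension by constant functions.
The other coordinate maps $\ld^\pi$ are the \emph{standard cones} of~$D$.
\end{dfn}

The algebra $D$ is a \rsha, with the $\widehat{Z}_\pi$ as additional base spaces.
Its irreducible representations are the $\sm \circ r$, for $\sm$ irreducible,
and the $\ld^\pi_x$, for $x \neq *$.
We have $r \circ \iota = \id_C$,
and shrinking the cones shows that $\iota \circ r$ is homotopic to $\id_D$.
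In particular, every representation of $D$ is homotopic to a direct sum of
representations $\pi \circ r$ with $\pi \in \Sigma$.

\begin{prp}\label{Theta}
Let $(B_m)$ be a cellular system, and let $D$ be obtained from $B_m$ by
attaching cones.
Let $F \subset D$ be finite, let $\nu$ be a representation of $D$,
and let $\eta > 0$.
Then there are $l > m$ and a unital homomorphism $\theta \colon D \to B_l$
such that:
\begin{itemize}
\item[(1)]
$\theta$ is homotopic to $r$, regarded as a map to $B_l$.
\item[(2)]
$| \tau (\theta (a) - r (a)) | \leq \eta$ for all $a \in F$ and
$\tau \in T (B_l)$.
\item[(3)]
$\sm \circ \theta$ contains $\nu$ for every representation $\sm$ of $B_l$.
\item[(4)]
For $a \in F$, there is an invertible $b \in B_l$ with
$\| b - \theta (a) \| < \eta$.
\end{itemize}
These properties persist when $l$ is increased.
\end{prp}

\begin{proof}
The representation $\nu$ is homotopic to
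$(\pi_1 \oplus \cdots \oplus \pi_t) \circ r$ for some $\pi_j \in \Sigma$.
Let $R$ be the largest dimension of an irreducible representation of $B_m$,
and let $b_{\pi_j}$ be as in Lemma~\ref{Base}(2).
By Lemma~\ref{Rank}, there is $l_0 > m$ such that every representation $\sm$ of
$B_{l_0}$ satisfies
\[
\rank \sm (b_{\pi_j}) \geq t R
\qquad \text{and} \qquad
2 t R \| a \| \leq \tfrac{1}{2} \eta \dim \sm
\]
for all $j$ and all $a \in F$.

Let $X$ be the last base space of $B_{l_0}$, and let
$I = C_0 (X \setminus X^{(0)}, M_N)$ be the corresponding ideal.
Since $X$ is a finite complex, $X \setminus X^{(0)}$ has an open subset which we
may identify with $\R^d$, for some $d \geq 0$.
After rescaling, we may assume that
$\| \ev_y (r (a)) - \ev_0 (r (a)) \| \leq \frac{1}{2} \eta$ for $| y | \leq 1$
and $a \in F$.

Decompose $\ev_0 |_{B_m}$ into irreducible summands.
For each $j$, at least $t$ of them do not vanish on $b_{\pi_j}$.
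So we can select $t$ distinct summands, the $j$-th of which is homotopic to a
representation containing~$\pi_j$.
It follows that there is a path $(\sm_s)_{s \in [0, 1]}$ of representations of
$D$ on $\C^N$ such that $\sm_0 = \ev_0 \circ r$, such that $\sm_1$ contains
$\nu$, and along which only a summand of dimension at most $t R$ moves.
In particular,
$| \tr \sm_s (a) - \tr \sm_0 (a) | \leq \frac{1}{2} \eta$ for $a \in F$.

Define $\theta (a) \in B_{l_0}$ by requiring that $\theta (a) - r (a)$ be an
element of $I$ supported in the closed unit ball, and that
\[
\ev_y (\theta (a)) =
\begin{cases}
\sm_1 (a) & | y | \leq \frac{1}{4} \\
\sm_{2 - 4 | y |} (a) & \frac{1}{4} \leq | y | \leq \frac{1}{2} \\
\ev_{(2 - 1 / | y |) y} (r (a)) & \frac{1}{2} \leq | y | \leq 1.
\end{cases}
\]
(If $d = 0$, only the first line occurs.)
Then $\theta$ is a unital homomorphism.
Contracting the path, and then straightening the radial map, proves~(1).
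The two estimates above give~(2) for the traces of irreducible representations,
and hence for all tracial states.

Choose a nonzero positive element of $I$ supported where $| y | < \frac{1}{4}$.
For large $l$, no representation $\sm$ of $B_l$ vanishes on it,
by Lemma~\ref{Rank}.
So $\sm |_{B_{l_0}}$ contains some $\ev_y$ with $| y | < \frac{1}{4}$,
which gives~(3).
Part~(4) holds for large $l$ because the direct limit has stable rank one.
\end{proof}

\section{Direct limits with real rank one}\label{Sec:Main}

This section contains the main theorem, its version for AH~algebras,
and the answer to the question of~\cite{Ph3}.

\begin{thm}\label{Main}
Let $B$ be an infinite dimensional separable unital simple direct limit of
\rsha s with no dimension growth, and let $\ep > 0$.
Then there is a separable unital simple direct limit $A$ of \rsha s,
all with dimension ratio at most $\ep$,
such that $\Ell (A) \cong \Ell (B)$
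and $A$ has stable rank one and real rank one.
Moreover:
\begin{itemize}
\item[(1)]
$A$ can be chosen not to have Property~(SP).
\item[(2)]
If $B$ has Property~(SP), then $A$ can instead be chosen to have Property~(SP).
\end{itemize}
\end{thm}

\begin{proof}
We treat the two cases together.
By Theorem~\ref{Known}, we may assume that $B$ is the direct limit of a cellular
system $(B_m)$.
Let $d \geq 3$ bound the dimensions of its base spaces,
and set $\alpha = \min (1, \ep / d)$.

\smallskip
\emph{Step 1: The first algebra.}
Choose $m_1$ so that all representations of $B_{m_1}$ have dimension at least
$1 / \alpha$.
In the ideal given by the last base space of $B_{m_1}$,
choose a positive element $f_0$ of norm one which has rank at most one at each
point.
Set $\gamma = \inf_{\tau \in T (B)} \tau (f_0)$, which is positive by simplicity.
Choose $\eta_n > 0$ with $\sum_n \eta_n < \frac{1}{2} \gamma$.
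Set $\delta_n = 0$ in case~(1), and $\delta_n = \eta_1 + \cdots + \eta_{n - 1}$
in case~(2).

Obtain $A_1$ from $B_{m_1}$ by attaching cones over one point spaces,
with multiplicity~$1$.
Let $f_1 \in A_1$ be equal to $f_0$ in $B_{m_1}$,
and to $s \mapsto (1 - s) \pi (f_0)$ on the cone attached at~$\pi$.
Then $\rank \sm (f_1) \leq \alpha \dim \sm$ for every representation $\sm$ of
$A_1$.
The same therefore holds for the image of $f_1$ under any unital homomorphism.
The standard cones of $A_1$ have defect at most~$0$, with $V = 0$ and $v = 0$.

\smallskip
\emph{Step 2: The induction.}
We construct algebras $A_n$ and unital homomorphisms
$\ph_n \colon A_n \to A_{n + 1}$.
The algebra $A_n$ will be obtained from $C_n = B_{m_n}$ by attaching cones along
a base set $\Sigma_n$, with multiplicity $q_n$ a power of~$p$.
Let $r_n$ and $\iota_n$ be as in Definition~\ref{Attach}.
Set $\ph_n' = \iota_{n + 1} \circ r_n$ and $f_{n + 1} = \ph_n (f_n)$.
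We write $\ph_{n, l}$ and $\ph'_{n, l}$ for composites.

Along the way we choose finite sets $F_n \subset A_n$, with $f_1 \in F_1$ and
$\ph_n (F_n) \cup \ph_n' (F_n) \subset F_{n + 1}$.
For each $n$ we fix a countable dense subset of $A_n$ which contains a dense
subset of $(A_n)_+$.
By a diagonal procedure, we arrange that each of its members is sent into $F_l$
by both $\ph_{n, l}$ and $\ph'_{n, l}$ for all large~$l$.
We require the following, for all $n$ and all $a \in F_n$.
\begin{itemize}
\item[(a)]
$A_n$ has dimension ratio at most $\ep$,
and its standard cones have defect at most $\delta_n$ with respect to~$f_n$.
\item[(b)]
$\ph_n$ is homotopic to $\ph_n'$.
\item[(c)]
$| \tau (\ph_n (a) - \ph_n' (a)) | \leq \eta_n$ for all $\tau \in T (A_{n + 1})$.
\item[(d)]
$\| \sm (\ph_n (a)) \| = \| a \|$ for every representation $\sm$ of $A_{n + 1}$.
\item[(e)]
$\ph_n (a)$ is within $\eta_n$ of an invertible element.
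\item[(f)]
In case~(2), if $a \geq 0$ and $\| a \| > \frac{1}{2}$, then there is a nonzero
projection $e \in C_{n + 1}$ with
$\iota_{n + 1} (e) \precsim (\ph_n (a) - \frac{1}{2})_+$.
\end{itemize}

Suppose $A_n$ and $F_n$ are given.
Let $\nu$ be a finite direct sum of evaluations of $A_n$ such that,
for $a \in F_n$, we have $\| \nu (a) \| = \| a \|$,
and $\nu (a)$ is singular if $a$ is not invertible.
Apply Proposition~\ref{Theta} with $F_n$, $\nu$, and $\frac{1}{2} \eta_n$,
obtaining $\theta \colon A_n \to C_{n + 1} = B_{m_{n + 1}}$.

In case~(2), also fix a power $M$ of $p$ with $1 / M \leq \eta_n$.
For $a$ as in~(f), the element $(\theta (a) - \frac{1}{2})_+$ is nonzero.
Since $B$ has Property~(SP), the hereditary subalgebra of $B$ which it generates
contains $M$ nonzero, mutually orthogonal, mutually equivalent projections
(Lemma~3.2 of~\cite{Ln}).
Increasing $m_{n + 1}$, we may therefore assume that there is a nonzero
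projection $e_a \in C_{n + 1}$ with
\begin{equation}\label{Eq:ea}
e_a \otimes 1_M \precsim \big( \theta (a) - \tfrac{1}{2} \big)_+
\end{equation}
in matrices over $C_{n + 1}$.

Choose a base set $\Sigma_{n + 1}$ for $C_{n + 1}$,
and let $\pi \in \Sigma_{n + 1}$.
The representation $\pi \circ \theta$ is homotopic to a direct sum of
representations $\pi' \circ r_n$ with $\pi' \in \Sigma_n$.
So $(\pi \circ \theta) \otimes 1_{q_n}$ is homotopic to the vertex
representation of a direct sum of standard cones of $A_n$.
By Remark~\ref{Ops}, it is itself the vertex representation of a cone of defect
at most $\delta_n$.
Apply Proposition~\ref{Twist} to this cone,
with $\eta$ so small that $\eta \| a \| \leq \frac{1}{2} \eta_n$ on $F_n$,
and with the same $k$ for all~$\pi$.
Call the result $\Lambda^\pi$.

In case~(1), set $\Gamma^\pi = \Lambda^\pi$ and $q_{n + 1} = q_n k$.
In case~(2), let $\Gamma^\pi$ be the direct sum of $M - 1$ copies of
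$\Lambda^\pi$ and the constant cone at $\Lambda^\pi_*$,
and set $q_{n + 1} = q_n k M$.
In both cases,
$\Gamma^\pi_* = (\pi \circ \theta) \otimes 1_{q_{n + 1}}$
and $\Gamma^\pi$ has defect at most $\delta_{n + 1}$.
Restrict $\Gamma^\pi$ to a skeleton $Z_\pi$ as in Remark~\ref{Ops}(4).
Obtain $A_{n + 1}$ from $C_{n + 1}$ by attaching the cones $\widehat{Z}_\pi$ with
multiplicity $q_{n + 1}$, and define
\[
\ph_n (a) = \big( \theta (a), \,
    (\Gamma^\pi (a))_{\pi \in \Sigma_{n + 1}} \big).
\]

We check the requirements.
All matrix sizes $N$ in $A_{n + 1}$ are at least $1 / \alpha$.
So the dimension ratio is at most $d \alpha$ on $C_{n + 1}$,
and at most $(2 \alpha N + 1) / N \leq 3 \alpha$ on the cones.
Also $\ld^\pi \circ \ph_n = \Gamma^\pi$.
This gives~(a) for $n + 1$.
The map $\ph_n$ is homotopic to
$\iota_{n + 1} \circ r_{n + 1} \circ \ph_n = \iota_{n + 1} \circ \theta$,
which gives~(b).
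For the traces of irreducible representations, (c) follows from
Proposition~\ref{Theta}(2) and Proposition~\ref{Twist}(2),
so it holds for all tracial states.
By Proposition~\ref{Theta}(3) and Proposition~\ref{Twist}(2),
every $\sm \circ \ph_n$ contains $\nu$, which gives~(d).

For~(e), we may assume that $a$ is not invertible.
Then $\pi (\theta (a))$ is singular for every $\pi \in \Sigma_{n + 1}$,
since $\pi \circ \theta$ contains~$\nu$.
Choose an invertible $b \in C_{n + 1}$ with $\| b - \theta (a) \| < \eta_n$.
Proposition~\ref{Twist}(3) extends $\pi (b) \otimes 1$ to an invertible
approximation of $\Lambda^\pi (a)$.
On the constant summand in case~(2), use $\pi (b) \otimes 1$ itself.
Together these define the required element of $A_{n + 1}$.

For~(f), set $e = e_a$ and $c = (\ph_n (a) - \frac{1}{2})_+$.
It suffices to find $y \in A_{n + 1}$ such that, at every point, $c y$ is
injective on the range of $\iota_{n + 1} (e)$.
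By~(\ref{Eq:ea}), there is $y' \in C_{n + 1}$ with $(y')^* r_{n + 1} (c) y' = e$.
We extend $y'$ over the cone attached at~$\pi$.
Let $E$ be the range of $\pi (e) \otimes 1_{q_{n + 1}}$,
and let $\Omega$ be the set of matrices $y$ such that $c (*) y$ is injective
on~$E$.
This set contains $y_0 = \pi (y') \otimes 1$.
It is the complement of a proper complex algebraic subset,
so it is open and path connected.
On the constant summand of $\Gamma^\pi$, the element $c$ has rank
$M^{-1} \rank c (*)$, which is at least $\dim E$ by~(\ref{Eq:ea}).
So some $y_1 \in \Omega$ has range in that summand,
and then $c (x) y_1 = c (*) y_1$ for all~$x$.
Join $y_0$ to $y_1$ by a path $(y_t)$ in~$\Omega$.
By compactness, there is $s_0 > 0$ such that $c (s z) y_t$ is injective on $E$
for all $s \leq s_0$ and all $z$ and~$t$.
Then $y (s z) = y_{\min (1, \, s / s_0)}$ is the required extension.

\smallskip
\emph{Step 3: The Elliott invariant.}
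Let $A$ be the direct limit of the $A_n$ under the maps~$\ph_n$.
Since $r_n \circ \iota_n = \id$, the direct limit under the maps $\ph_n'$ is~$B$.
By~(b), the two systems induce the same maps on K-theory,
so $A$ and $B$ have the same scaled ordered K-theory.

For $\tau \in T (A)$ and $a \in A_n$, set
\[
\tau' (\ph'_{n, \infty} (a))
  = \lim_{l \to \infty} \tau \big( \ph_{l, \infty} (\ph'_{n, l} (a)) \big).
\]
By~(c), the terms with indices $l$ and $l + 1$ differ by at most $\eta_l$ once
$\ph'_{n, l} (a) \in F_l$.
So the limit exists, uniformly in $\tau$, for a dense set of $a$,
and hence for all~$a$.
Thus $\tau \mapsto \tau'$ is a continuous affine map $T (A) \to T (B)$, and
\begin{equation}\label{Eq:tr}
\big| \tau' (\ph'_{n, \infty} (a)) - \tau (\ph_{n, \infty} (a)) \big|
   \leq \sum_{l \geq n} \eta_l
   \qquad \text{for } a \in F_n.
\end{equation}
Exchanging the two systems gives a map $T (B) \to T (A)$,
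and (\ref{Eq:tr}) and its analog show that the two maps are inverse to each other.
If $a$ is a projection in a matrix algebra over $A_n$, then by~(b) every term of
the sequence above equals $\tau (\ph_{n, \infty} (a))$.
So the pairings with $K_0$ agree, and $\Ell (A) \cong \Ell (B)$.

\smallskip
\emph{Step 4: Simplicity and stable rank.}
A nonzero ideal of $A$ contains a nonzero element $\ph_{n, \infty} (c)$ with
$c \in A_n$.
Let $\kappa$ be its norm.
Choose $a \in A_n$ and $l$ with $\| a - c \| < \frac{1}{3} \kappa$ and
$\ph_{n, l} (a) \in F_l$.
By~(d), the element $\ph_{n, l + 1} (c)$ has norm at least $\frac{1}{3} \kappa$ in
every irreducible representation of $A_{l + 1}$.
So it is full, and $A$ is simple.
The sets $\ph_{n, \infty} (F_n)$ increase and have dense union,
so (e) shows that $A$ has stable rank one.
Hence its real rank is at most one (Proposition~1.2 of~\cite{BP}).

\smallskip
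\emph{Step 5: Projections.}
Set $f = \ph_{1, \infty} (f_1)$.
By~(\ref{Eq:tr}), we have $\tau (f) > \frac{1}{2} \gamma$ for all $\tau \in T (A)$.
Let $e$ be a projection in $H = \overline{f A f}$.
Since $e \precsim f$, there are $n$, a projection $e_0 \in A_n$ whose image is
equivalent to~$e$, and $y \in A_n$, such that $\| y^* f_n y - e_0 \| < 1$.
By (a) and Lemma~\ref{Obstr}, we have $\tr \pi (r_n (e_0)) \leq \delta_n$ for all
$\pi \in \Sigma_n$.
The rank of a projection is invariant under homotopy of representations.
So $\tr \sm (e_0) \leq \delta_n$ for every representation $\sm$ of $A_n$.

In case~(1), this forces $e = 0$.
So $H$ is nonzero and projectionless,
and $A$ has neither Property~(SP) nor real rank zero.

In case~(2), we get $\tau (e) < \frac{1}{2} \gamma < \tau (f)$ for all
$\tau \in T (A)$.
Since $\| f \| \leq 1$, the algebra $H$ has no approximate identity of
projections.
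So $A$ does not have real rank zero (Theorem~2.6 of~\cite{BP}).
Finally, let $b \in A_+$ have norm one.
Choose $n$ and a positive $a \in F_n$ with
$\| \ph_{n, \infty} (a) - b \| < \frac{1}{2}$.
Then $\| a \| > \frac{1}{2}$ and
$(\ph_{n, \infty} (a) - \frac{1}{2})_+ \precsim b$.
The projection provided by~(f) is nonzero in $A$,
since its $K_0$-class corresponds to that of a nonzero projection of~$B$.
It is equivalent to a projection in $\overline{b A b}$.
Thus $A$ has Property~(SP).
\end{proof}

The only reason that the algebras $A_n$ built from a homogeneous system fail to
be homogeneous is the multiplicity $q_n$.
A UHF tensor factor can absorb it.

\begin{thm}\label{AH}
Suppose that $B = B' \otimes M_{p^\infty}$, where $p$ is prime and $B'$ is the
direct limit of a homogeneous cellular system.
Then, in both parts of Theorem~\ref{Main}, we can take $A$ to be a direct limit
of finite direct sums of algebras $P M_j (C (X)) P$, with $X$ a connected finite
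complex and $\dim (X) \leq \ep \rank (P)$.
\end{thm}

\begin{proof}
Let $(B_m')$ be the system for $B'$.
We repeat the construction with each $C_n$ of the form $B_m' \otimes M_{p^t}$,
applying Proposition~\ref{Theta} to the system
$(B'_{m + j} \otimes M_{p^{t + j}})_{j \geq 0}$.
As a base set we take the evaluations at one $0$-cell of each connected
complex~$X$.

After constructing $A_{n + 1}$, enlarge it as follows.
Replace $C_{n + 1}$ by $C_{n + 1} \otimes M_{q_{n + 1}}$,
each $\pi$ by $\pi \otimes \id$, and the multiplicity by~$1$,
keeping the same spaces $\widehat{Z}_\pi$.
The new algebra has the required form,
with each complex $X$ replaced by $X \vee \widehat{Z}_\pi$.
It contains the old one as a unital subalgebra,
and its standard cones extend the old ones.
So (a)--(f) remain true.
The direct limit of the $C_n$ is still $B$, and Steps 3--5 are unchanged.
\end{proof}

\begin{cor}\label{Answer}
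Let $B$ be as in Theorem~\ref{Main}, and suppose that $B$ has real rank zero.
Then there are simple separable unital nuclear C*-algebras $A^{(1)}$ and
$A^{(2)}$, with the Elliott invariant of $B$, stable rank one,
and real rank one, such that:
\begin{itemize}
\item[(1)]
For both algebras, the image of $K_0$ in $\Aff (T)$ is dense,
$K_0$ is a Riesz group, and projections distinguish the tracial states.
\item[(2)]
$A^{(2)}$ has Property~(SP) and $A^{(1)}$ does not.
\end{itemize}
\end{cor}

\begin{proof}
The algebra $B$ has Property~(SP),
and has the properties in~(1) by Theorem~4.2 of~\cite{Ph3}.
For algebras with stable rank one, those properties depend only on the Elliott
invariant.
Apply both parts of Theorem~\ref{Main}.
\end{proof}

The growth rate in Theorem~\ref{Main} cannot be improved.
If the dimension ratios of the $A_n$ tended to zero, the limit would be
$\cZ$-stable (\cite{T2}, \cite{W}),
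and both criteria of~\cite{Ph3} would hold for it~\cite{R2}.

\section{Examples}\label{Sec:Exs}

We first describe the simplest case of the construction,
which does not use the range theorem.
We then show that Theorem~\ref{Main}(1) gives something new even when $B$ itself
lacks Property~(SP).

\begin{exa}\label{CAR}
There is a simple unital AH~algebra $A$ with stable rank one,
a unique tracial state, $K_1 (A) = 0$, and
\[
(K_0 (A), K_0 (A)_+, [1])
  \cong \big( \Z [\tfrac{1}{2}], \, \Z [\tfrac{1}{2}]_+, \, 1 \big),
\]
which has a nonzero hereditary subalgebra with no nonzero projections.

Apply Theorem~\ref{AH} with $p = 2$ and $B_m' = M_{2^m}$.
Each base set has one element,
so $A_n = C (\widehat{Z}_n, M_{2^{t_n}})$ for some finite complex $Z_n$ and
some~$t_n$.
The algebra $A$ contains a unital copy of the CAR~algebra,
and its projections are compared by the trace.
Thus it has projections of every dyadic rational trace in $[0, 1]$,
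but no nonzero one is Cuntz subequivalent to~$f$.
\end{exa}

\begin{exa}\label{NotZ}
For every $B$, the algebra $A$ constructed for Theorem~\ref{Main}(1) fails to
have strict comparison, and so is not $\cZ$-stable~\cite{R2}.
In particular, there is a simple direct limit of \rsha s with stable rank one
which has the Elliott invariant of $\cZ$ but is not isomorphic to~$\cZ$.

We keep the notation of the proof, and suppress the maps of the system.
As in the choice of $f_0$, find $l$ and a nonzero positive $h \in B_l$ with
$\rank \sm (h) \leq \frac{1}{2} \gamma \dim \sm$ for all representations~$\sm$.
Choose $\kappa > 0$ such that $h_0 = (h - \kappa)_+$ is nonzero.
By Lemma~\ref{Rank}, there is $n$ such that $h \in C_n$ and no representation of
$C_n$ vanishes on~$h_0$.
Regard $h$ and $h_0$ as elements of $A_n$ by means of $\iota_n$.
For $\tau \in T (A)$, the associated dimension function $d_\tau$ satisfies
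$d_\tau (h) \leq \frac{1}{2} \gamma < d_\tau (f)$.

We claim that each standard cone $\ld$, at stage $n$ or later, admits a
continuous $\xi \colon Z \to \C^N$ with $\ld_z (h_0) \xi (z) \neq 0$ for all
$z \in Z$.
At stage $n$, take $\xi$ constant.
The property is preserved by direct sums, change of vertex,
and restriction to a skeleton.
For $\ld^T$, choose $\xi_0$ with $\ld_* (h_0) \xi_0 \neq 0$ and a nonzero
$\zeta \in \C^k$, and use
\[
(z_1, \ldots, z_i, y) \mapsto
  \sum_{j = 1}^i \xi (z_j) \otimes P_j (y) \zeta + \xi_0 \otimes P_Q (y) \zeta.
\]
This proves the claim.

Suppose that $h \precsim f$.
At some later stage we then have $\| y_1^* f y_1 - h \| < \kappa$ for some $y_1$.
So $h_0 = y^* f y$ for some $y$ at that stage, by Lemma~2.2 of~\cite{KR}.
For a standard cone $\ld$, the function
$z \mapsto \ld_z (f^{1/2} y) \xi (z)$ is a nowhere vanishing section of the
bundle $V$ of Definition~\ref{Cone}.
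But the defect is zero, so $\ctop (V) \neq 0$.
Hence $h \not\precsim f$.
\end{exa}

\end{document}
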